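\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\renewcommand{\a}{\alpha}
\newcommand{\vare}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\BA}{\mathbf A}
\newcommand{\BI}{\mathbf I}
\newcommand{\BJ}{\mathbf J}
\newcommand{\BT}{\mathbf T}
\newcommand{\tH}{\mathsf H}
\newcommand{\tL}{\mathsf L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[On the number of eigenvalues in Smilansky's model]
{On the number of eigenvalues in Smilansky's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

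\begin{abstract}
Let $\BA_\a$, $0<\a<\sqrt2$, be the operator of Smilansky's model.
M.~Solomyak expressed the counting function of its spectrum below $1/2$
through a Jacobi matrix, and used Pollaczek polynomials to find the growth
of the number of eigenvalues as $\a\nearrow\sqrt2$.

We give short proofs of both results. The first comes from completing a
square, and the second from a comparison with the even and odd states of
one harmonic oscillator. The comparison also shows that, for every
$\a\in(0,\sqrt2)$, the number of eigenvalues differs from
$\frac14(1-\a^2/2)^{-1/2}$ by at most $3/4$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the operator $\BA_\a$ in $\tL^2(\R^2)$ which
acts as
\begin{equation*}
U\mapsto -U''_{xx}+\tfrac12\bigl(-U''_{yy}+y^2U\bigr),\qquad x\ne0,
\end{equation*}
on functions that are continuous across the line $x=0$ and satisfy
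\begin{equation*}
U'_x(+0,y)-U'_x(-0,y)=\a y\,U(0,y).
\end{equation*}
Its quadratic form is $\ba_\a=\ba_0+\a\bb$, with
\begin{gather*}
\ba_0[U]=\int_{\R^2}\bigl(|U'_x|^2+\tfrac12|U'_y|^2+\tfrac12y^2|U|^2\bigr)
dxdy,\\
\bb[U]=\int_\R y|U(0,y)|^2dy.
\end{gather*}

U.~Smilansky \cite{sm} introduced such operators to describe irreversible
behaviour in a quantum system. Their rigorous analysis began in \cite{sol0}
and was continued in \cite{ns}. The spectrum changes its character at
$\a=\sqrt2$: for $\a>\sqrt2$ it fills the real line, whereas for
$0<\a<\sqrt2$ it consists of $[1/2,\infty)$ and finitely many eigenvalues in
$(0,1/2)$. We treat the latter case and use the notation
\begin{equation}\label{par}
s=\sqrt2/\a,\qquad \beta=1/s,\qquad \om=\sqrt{1-\beta^2}.
\end{equation}
For a self-adjoint operator $\BT$, the ranks of the spectral projections
corresponding to $(-\infty,\lambda)$ and $(\lambda,\infty)$ are written as
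$N_-(\lambda;\BT)$ and $N_+(\lambda;\BT)$.

\vskip0.2cm
The central theorem of Solomyak's paper \cite{sol} is the Birman--Schwinger
type equality
\begin{equation}\label{bs}
N_-(1/2-\vare;\BA_\a)=N_+(s;\BJ(\vare)),\qquad 0<\vare<1/2,
\end{equation}
with an explicit Jacobi matrix $\BJ(\vare)$. Its main application there is
the formula
\begin{equation}\label{as}
N_-(1/2;\BA_\a)\sim\frac1{4\sqrt{2(s-1)}},\qquad \a\nearrow\sqrt2.
\end{equation}
In \cite{sol}, \eqref{bs} is proved by constructing an orthogonal projection
in an $\vare$-dependent metric on the form domain. The passage to \eqref{as}
goes through an asymptotic theorem for Jacobi matrices. That theorem rests
in turn on Van Assche's description of the discrete spectrum for Pollaczek
polynomials and on a comparison lemma of Sturm type. Counterparts of these
results for two oscillators and for a $\delta'$-interaction appear in
\cite{es} and \cite{el}. Exner, Lotoreichik and Tater applied \eqref{bs} to
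weak coupling \cite{elt1} and computed the eigenvalues numerically
\cite{elt2}.

\vskip0.2cm
Our aim is to prove \eqref{bs} and \eqref{as} with no spectral theory beyond
the variational principle and the eigenvalues of the harmonic oscillator.
For \eqref{bs} we keep the Hermite expansion and the exponential trial
functions of \cite{sol}. The auxiliary metric, the projection and the
analysis of maximal subspaces are replaced by the single identity
\eqref{key}. For \eqref{as} the route is different: a diagonal substitution
places the reduced quadratic form between those of the even and odd parts of
an oscillator of frequency $\om$. This needs neither Pollaczek polynomials
nor oscillation theory, and it yields
\begin{equation}\label{rem}
\Bigl|N_-(1/2;\BA_\a)-\frac1{4\om}\Bigr|\le\frac34,\qquad 0<\a<\sqrt2.
\end{equation}
As far as we know, this estimate is new. The asymptotic theorem for Jacobi
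matrices is no longer needed, but we recover it too from the same
oscillator. No result of \cite{sol} is assumed.

\section{Quadratic form $\ba_\a$}

For $u\in\tH^1(\R)$ we have $\int_\R\sgn x\,(|u|^2)'dx=-2|u(0)|^2$. Hence,
for any $\g\ge0$,
\begin{equation}\label{sq}
\int_\R\bigl(|u'|^2+\g^2|u|^2\bigr)dx
=2\g|u(0)|^2+\int_\R|u'+\g u\sgn x|^2dx.
\end{equation}
The form $\ba_0$ is closed and positive definite on
$D=\{U\in\tH^1(\R^2):yU\in\tL^2(\R^2)\}$. Apply \eqref{sq} to $U(\cdot,y)$
with $\g=|y|/\sqrt2$ and integrate in $y$. This gives
$\sqrt2\int|y||U(0,y)|^2dy\le\ba_0[U]$, and so
\begin{equation*}
(1-\beta)\ba_0\le\ba_\a\le(1+\beta)\ba_0.
\end{equation*}
Thus $\ba_\a$ is closed and positive definite on $D$ as well. As in
\cite{sol}, $\BA_\a$ is understood as the self-adjoint operator of this
form.

Let $\chi_n$, $n\in\N_0=\{0,1,\dots\}$, be the orthonormal Hermite
functions. They satisfy
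\begin{equation}\label{herm}
\begin{split}
\sqrt2\,y\chi_n&=\sqrt n\,\chi_{n-1}+\sqrt{n+1}\,\chi_{n+1},\\
\sqrt2\,\chi_n'&=\sqrt n\,\chi_{n-1}-\sqrt{n+1}\,\chi_{n+1}.
\end{split}
\end{equation}
For $U=\sum u_n(x)\chi_n(y)\in D$ we have
\begin{equation}\label{a0}
\ba_0[U]=\sum_{n\ge0}\int_\R\bigl(|u_n'|^2+(n+\tfrac12)|u_n|^2\bigr)dx.
\end{equation}
Therefore the set $D_0$ of finite sums of this kind, with
$u_n\in\tH^1(\R)$, is a core for $\ba_0$ and for $\ba_\a$. By \eqref{herm},
\begin{equation}\label{b}
\a\bb[U]=2\beta\sum_{n\ge1}\sqrt n\,
\re\bigl(u_n(0)\overline{u_{n-1}(0)}\bigr),\qquad U\in D_0.
\end{equation}

The index $\ind\bq$ of a quadratic form $\bq$ is the supremum of the
dimensions of the finite-dimensional subspaces on which $\bq$ is negative
definite. We use the variational principle in the following form, see
\cite[\S10.2]{bs}: if $\BT$ is self-adjoint and bounded below, then
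$N_-(\lambda;\BT)$ is the index of the form of $\BT-\lambda\BI$ on any form
core. Note also that, for a linear map $S$ from the domain of $\bq$ to that
of $\bq'$,
\begin{equation}\label{mon}
\bq'[Sv]\le\bq[v]\ \text{ for all }v
\quad\Longrightarrow\quad \ind\bq\le\ind\bq'.
\end{equation}
Indeed, $\bq[v]<0$ forces $\bq'[Sv]<0$, and in particular $Sv\ne0$.

From now on, all forms in sequences are considered on finitely supported
sequences only.

\section{Function $N_-(\frac12-\vare;\BA_\a)$}

For $\vare>0$ put $\g_n=\sqrt{n+\vare}$. Let $\BJ(\vare)$ be the bounded
Jacobi matrix in $\ell^2(\N_0)$ whose only non-zero entries are
\begin{equation*}
j_{n,n-1}(\vare)=j_{n-1,n}(\vare)=\frac{\sqrt n}{2\sqrt{\g_n\g_{n-1}}},
\qquad n\ge1.
\end{equation*}

\begin{thm}[{\cite[Theorem 3.1]{sol}}]\label{t1}
If $0<\a<\sqrt2$ and $0<\vare<1/2$, then
\begin{equation*}
N_-(1/2-\vare;\BA_\a)=N_-(-s;\BJ(\vare))=N_+(s;\BJ(\vare)).
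\end{equation*}
\end{thm}

\begin{proof}
Set
\begin{equation*}
\bq_\vare[c]=2\sum_{n\ge0}\sqrt{n+\vare}\,|c_n|^2
+2\beta\sum_{n\ge1}\sqrt n\,\re(c_n\overline{c_{n-1}}).
\end{equation*}
By \eqref{sq}, \eqref{a0} and \eqref{b}, every $U\in D_0$ satisfies
\begin{equation}\label{key}
\ba_\a[U]-(\tfrac12-\vare)\|U\|^2
=\bq_\vare[\{u_n(0)\}]+\sum_{n\ge0}\|u_n'+\g_nu_n\sgn x\|^2.
\end{equation}
The last sum is non-negative, and it vanishes when $u_n=c_ne^{-\g_n|x|}$. So
\eqref{mon} applies both to $U\mapsto\{u_n(0)\}$ and to
$c\mapsto\sum c_ne^{-\g_n|x|}\chi_n(y)$, and we get
\begin{equation}\label{ind}
N_-(1/2-\vare;\BA_\a)=\ind\bq_\vare.
\end{equation}
In the variables $g_n=\sqrt{2\g_n}\,c_n$, the form $\bq_\vare$ is that of
$\BI+s^{-1}\BJ(\vare)$, so its index is $N_-(-s;\BJ(\vare))$. Finally, the
unitary map $g_n\mapsto(-1)^ng_n$ takes $\BJ(\vare)$ to $-\BJ(\vare)$.
\end{proof}

The form $\bq_\vare$, unlike the matrix $\BJ(\vare)$, makes sense at
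$\vare=0$. We have $\bq_\vare\ge\bq_0$, and a finite-dimensional subspace on
which $\bq_0$ is negative definite has the same property for $\bq_\vare$
when $\vare$ is small. Hence $\ind\bq_\vare\to\ind\bq_0$ as
$\vare\searrow0$, and \eqref{ind} gives
\begin{equation}\label{ind0}
N_-(1/2;\BA_\a)=\ind\bq_0.
\end{equation}
This contains Theorem 3.2 of \cite{sol}. Namely, the constraint $c_0=0$
lowers the index by at most one. Under this constraint the same change of
variables turns $\bq_0$ into the form of $\BI+s^{-1}\BJ_0$, where $\BJ_0$ is
the zero-diagonal Jacobi matrix with entries $\frac12(1-1/n)^{-1/4}$,
$n\ge2$. So $N_-(1/2;\BA_\a)-N_+(s;\BJ_0)$ equals $0$ or $1$.

In the next section we estimate $\ind\bq_0$ directly, with the following
outcome.

\begin{thm}\label{t2}
For every $\a\in(0,\sqrt2)$,
\begin{equation*}
\#\{k\in\N_0:(4k+3)\om<1\}\le N_-(1/2;\BA_\a)
\le\#\{k\in\N_0:(4k+1)\om<1\}.
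\end{equation*}
\end{thm}

The number on the left is at least $\frac1{4\om}-\frac34$, and the number on
the right is less than $\frac1{4\om}+\frac34$. This proves \eqref{rem}.
Since $\om\sim\sqrt{2(s-1)}$ as $s\searrow1$, formula \eqref{as} follows.

For completeness we also prove the general statement from which \eqref{as}
was derived originally.

\begin{thm}[{\cite[Theorem 3.3]{sol}}]\label{t3}
Let $q>0$, and let $\BJ$ be a Jacobi matrix in $\ell^2(\N_0)$ with zero
diagonal and positive entries $j_{n,n-1}=j_{n-1,n}=1/2+q/n+o(1/n)$. Then
\begin{equation}\label{jas}
N_+(s;\BJ)\sim\frac{q\sqrt2}{\sqrt{s-1}},\qquad s\searrow1.
\end{equation}
Outside $[-1,1]$ the spectrum of $\BJ$ is formed by simple eigenvalues
$\pm\lambda_k$, where $\lambda_1>\lambda_2>\dots$ and
$\lambda_k-1\sim2q^2/k^2$.
\end{thm}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

Both proofs use the oscillator in $\tL^2(\R)$ with the quadratic form
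\begin{equation*}
\bt[f]=\frac12\int_\R\bigl((1-\beta)|f'|^2+(1+\beta)y^2|f|^2\bigr)dy.
\end{equation*}
A dilation turns it into $\om$ times the standard oscillator. Its
eigenvalues are therefore $\om(m+1/2)$, $m\in\N_0$, and the $m$-th
eigenfunction has the parity of $m$. The form norm is equivalent to that for
$\beta=0$, so the finite sums $f=\sum f_m\chi_m$ are a form core. For these,
\eqref{herm} gives
\begin{equation*}
\bt[f]-\tfrac12\|f\|^2=\sum_{m\ge0}m|f_m|^2
+\beta\sum_{m\ge2}\sqrt{m(m-1)}\,\re(f_m\overline{f_{m-2}}).
\end{equation*}
On the even ($p=0$) and odd ($p=1$) functions $f=\sum h_n\chi_{2n+p}$ this
expression becomes
\begin{equation*}
\bt_p[h]=\sum_{n\ge0}(2n+p)|h_n|^2
+2\beta\sum_{n\ge1}\sqrt{n(n+p-\tfrac12)}\,\re(h_n\overline{h_{n-1}}).
\end{equation*}
By the variational principle, for any $\mu\in\R$,
\begin{equation}\label{osc}
\ind\bigl(\bt_p-\mu\|\cdot\|^2\bigr)=\#\{k\in\N_0:(4k+2p+1)\om<1+2\mu\}.
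\end{equation}

We shall match the off-diagonal terms of $\bq_0$ and $\bt_p$ by means of the
following weights. The inequality they satisfy is a classical one for the
Gamma function, cf.\ \cite{w}.

\begin{lem}\label{lw}
There are numbers $w_n>0$ such that $w_nw_{n+1}=n+1/2$ and $w_n\ge\sqrt n$
for all $n\in\N_0$.
\end{lem}

\begin{proof}
Take $w_n=\sqrt2\,\Gamma(\frac n2+\frac34)/\Gamma(\frac n2+\frac14)$. The
product formula follows from $\Gamma(z+1)=z\Gamma(z)$. Since
$(n+2)(n+\frac12)^2-n(n+\frac32)^2=\frac12$, we have
\begin{equation*}
\frac{w_{n+2}}{w_n}=\frac{n+3/2}{n+1/2}<\sqrt{\frac{n+2}{n}},\qquad n\ge1.
\end{equation*}
Thus $w_n/\sqrt n$ decreases along the even and along the odd $n\ge1$. Its
limit is $1$ by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $p=0,1$ make the invertible substitution $c_n=\sqrt{w_{n+p}}\,h_n$.
Because $w_{n+p-1}w_{n+p}=n+p-1/2$, it gives
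\begin{equation*}
\bq_0[c]=\bt_p[h]+\sum_{n\ge0}\bigl(2\sqrt n\,w_{n+p}-2n-p\bigr)|h_n|^2.
\end{equation*}
For $p=0$ the last sum is non-negative, since $\sqrt n\,w_n\ge n$. For $p=1$
it is non-positive, since $\sqrt n\,w_{n+1}\le w_nw_{n+1}=n+1/2$. Hence
\begin{equation*}
\ind\bt_1\le\ind\bq_0\le\ind\bt_0.
\end{equation*}
In view of \eqref{ind0} and of \eqref{osc} with $\mu=0$, this is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $s>1$ define $\beta$ and $\om$ by \eqref{par}. As before, $\BJ$ is
unitarily equivalent to $-\BJ$, so $N_+(s;\BJ)$ is the index of the form of
$\BI+\beta\BJ$. Put $\mu=4q-1/2$, and choose $d_n>0$ with $d_n=2n-\mu$ for
large $n$. Then
\begin{equation*}
j_{n,n-1}\sqrt{d_nd_{n-1}}=n-\tfrac14+o(1)=\sqrt{n(n-\tfrac12)}+o(1).
\end{equation*}
The substitution $g_n=\sqrt{d_n}\,h_n$ therefore gives
\begin{equation*}
\bigl((\BI+\beta\BJ)g,g\bigr)=\bt_0[h]-\mu\|h\|^2+\br[h],
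\end{equation*}
where $\br$ is a tridiagonal form whose coefficients tend to zero as
$n\to\infty$, uniformly in $\beta\in(0,1)$. Given $\delta\in(0,4q)$, there
is thus an $M$, independent of $s$, such that $|\br[h]|\le\delta\|h\|^2$
whenever $h_0=\dots=h_{M-1}=0$. These constraints change the index of any
form by at most $M$. Applying \eqref{osc} with $\mu\pm\delta$ in place of
$\mu$, we obtain
\begin{equation*}
\Bigl|N_+(s;\BJ)-\frac{2q}{\om}\Bigr|\le\frac{\delta}{2\om}+M+1.
\end{equation*}
So $N_+(s;\BJ)$ is finite for all $s>1$, and $\om N_+(s;\BJ)\to2q$ as
$s\searrow1$. This is \eqref{jas}. An eigenvector of $\BJ$ is determined by
its first component, so the eigenvalues are simple. Setting $s=\lambda_k$ in
\eqref{jas} gives their asymptotics.
\end{proof}

\section{Concluding remarks}

{\bf 5.1.} Several ideas used above are known. The matrix of $\bq_\vare$ is,
up to a factor, the secular matrix of \cite{elt2}. Equality \eqref{ind} is
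an instance of counting eigenvalues by a Dirichlet-to-Neumann form, cf.\
\cite{f}. The tridiagonal forms $\bt_0,\bt_1$ are familiar from the theory
of $\mathfrak{su}(1,1)$ and of Meixner polynomials, see e.g.\
\cite[\S7.2]{vz}. The substitution in the proof of Theorem \ref{t3} is a
discrete analogue of the classical passage from the Coulomb problem to an
oscillator. Finally, the frequency $\om$ is suggested by the usual heuristic
picture of the model \cite{elt2}: for $y<0$ the point interaction has the
eigenvalue $-\a^2y^2/4$, which reduces the potential $y^2/2$ to
$\om^2y^2/2$. What we add is the two-sided comparison of $\bq_0$ with
$\bt_0$ and $\bt_1$.

\vskip0.2cm
{\bf 5.2.} By Theorem \ref{t2}, the $(k+1)$-th eigenvalue of $\BA_\a$ below
$1/2$ is absent for $1/\om\le4k+1$ and present for $1/\om>4k+3$. The
thresholds $\a\approx1.387559$, $1.405798$, $1.410138$ found numerically in
\cite{elt2} for $k=1,2,3$ correspond to $1/\om\approx5.2$, $9.2$, $13.2$, in
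agreement with these bounds. Also, $\bq_0$ is negative on the sequence
$(1,-\beta/2,0,\dots)$. Hence there is exactly one eigenvalue below $1/2$
whenever $\om\ge1/5$, that is, for $0<\a\le4\sqrt3/5=1.3856\ldots$

\vskip0.2cm
{\bf 5.3.} The weights $w_n$ move the difference between the two forms to
the diagonal. This matters, because $N_+(s;\BJ)$ is not monotone in the
off-diagonal entries. Let the zero-diagonal matrices $\BJ$ and $\BJ'$ have
the off-diagonal sequences
\begin{equation*}
(10,\tfrac12,10,\tfrac12,\tfrac12,\dots)\quad\text{and}\quad
(10,100,10,\tfrac12,\tfrac12,\dots).
\end{equation*}
Deleting the entries equal to $1/2$ is a perturbation of norm at most $1$.
After it, the positive eigenvalues of the first matrix are $10$ and $10$.
The second matrix has two positive eigenvalues with product $100$, the
larger being at least $100$. Hence $N_+(5;\BJ)=2$, while $N_+(5;\BJ')=1$. So
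the comparison lemma of \cite{sol} (Lemma 4.1 of the arXiv version) does not
hold in the generality stated there. The proofs above show that the theorems
of \cite{sol} are not affected.

\end{document}
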